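\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\B{{\mathbb B}}
\def\dimh{{\rm dim}_{_{\rm H}}}
\def\dimr{{\rm dim}^\rho_{_{\rm H}}}
\def\dimg{{\rm dim}^{\widetilde\rho}_{_{\rm H}}}
\def\a{\alpha}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\si{\sigma}
\def\la{\lambda}
\def\cN{\mathcal N}
\def\cG{\mathcal G}
\def\cov{{\rm cov}}
\def\osc{{\rm osc}}
\def\cqfd{\hfill$\square$\medskip}

\title[Uniform dimension results for stable sheets]{Linear fractional stable sheets:
sharp uniform dimension results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

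\begin{abstract}
Let $X$ be a linear fractional stable sheet from $\R^N$ to $\R^d$ with continuous paths.
Ayache, Roueff and Xiao found the Hausdorff dimension of $X(E)$ for each nonrandom set $E$.
We solve the uniform version of this problem, for all $N$, all $d$ and any skewness. With
probability one, we determine exactly which pairs formed by the dimension of $E$ and the
dimension of $X(E)$ occur as $E$ ranges over all sets of times. Kaufman's uniform dimension
theorem, known for Brownian motion, stable L\'evy processes and fractional Brownian sheets,
turns out to be half true. Its lower bound persists. Its upper bound fails, and is replaced
by an explicit nonlinear function.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix integers $N,d\ge1$, a number $\a\in(1,2)$ and indices
\begin{equation}\label{eq:H}
1/\a<H_1\le\dots\le H_N<1 .
\end{equation}
Put $\ga_\ell=H_\ell-1/\a$, $q_\ell=1/H_\ell$ and $Q=\sum_\ell q_\ell$, so that
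$1<q_\ell<\a$. The $(N,d)$ linear fractional stable sheet (LFSS) is the field
$X=(X_1,\dots,X_d)$ given by
\begin{equation}\label{eq:X}
X_i(t)=\int_{\R^N}h(t,s)\,Z_i(ds),\qquad
h(t,s)=\prod_{\ell=1}^N\Big\{(t_\ell-s_\ell)_+^{\ga_\ell}-(-s_\ell)_+^{\ga_\ell}\Big\}.
\end{equation}
Here $Z_1,\dots,Z_d$ are independent strictly $\a$-stable random measures with Lebesgue
control measure and an arbitrary measurable skewness intensity $\varsigma$; see
\cite[Chapter 3]{ST}. For $N=1$, $X$ is linear fractional stable motion. Under
\eqref{eq:H} the field has a continuous version, which is the one we use.

The geometry of $X$ is expressed through the metric
$\rho(t,t')=\sum_\ell|t_\ell-t'_\ell|^{H_\ell}$. We write $\dimr$ for Hausdorff dimension
in this metric and $\dimh$ for the Euclidean one. Thus $\dimr\R^N=Q$, and
$\dimr E=\dimh E/H_1$ when $N=1$. Ayache, Roueff and Xiao \cite{ARX} proved that for each
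nonrandom Borel set $E\subseteq(0,\infty)^N$,
\begin{equation}\label{eq:fixed}
\dimh X(E)=\min\{d,\ \dimr E\}\qquad\text{a.s.}
\end{equation}
They also showed that the uniform H\"older exponent of $X$ in direction $\ell$ is
$\ga_\ell$, and not $H_\ell$. This gives, for all sets $E$ at once, only
\begin{equation}\label{eq:holder}
\dimh X(E)\le\frac{\a H_1}{\a H_1-1}\,\dimr E .
\end{equation}

The exceptional event in \eqref{eq:fixed} depends on $E$, so the formula says nothing about
sets defined from the path, such as level sets or sets of singular times. For Brownian motion
in dimension $d\ge2$, Kaufman \cite{K69} proved that one exceptional event serves for all
$E$. His theorem has been extended to stable L\'evy processes \cite{HP}, to fractional
Brownian motion \cite{MP}, and to Brownian and fractional Brownian sheets \cite{KWX,WX}.
Uniform results on inverse images are known for harmonizable stable sheets \cite{ASX}. The
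Gaussian and harmonizable arguments require the H\"older and scaling exponents to coincide.
To our knowledge no sharp uniform result was available for LFSS, even for $N=1$.

Our main theorem settles the question. For $0\le b\le q_\ell$ and $y>0$ let
\begin{equation}\label{eq:phi}
g_\ell(b,y)=\max\Big\{0,\ y-1+\frac{q_\ell-b}{\a},\ q_\ell(y-1)\Big\},\qquad
\varphi_\ell(b,y)=\min\{q_\ell y,b\}+g_\ell(b,y),
\end{equation}
and for $0\le\beta\le Q$ let
\begin{equation}\label{eq:Theta}
\Theta(\beta)=\sup\bigg\{\inf_{y>0}\ \frac1y\sum_{\ell=1}^N\varphi_\ell(b_\ell,y)\ :\
0\le b_\ell\le q_\ell,\ \ \sum_{\ell=1}^Nb_\ell=\beta\bigg\}.
\end{equation}
Finally, set $\kappa=(Q-d)_+$.

\begin{theorem}\label{th:main}
With probability $1$, the set of all pairs $\big(\dimr E,\dimh X(E)\big)$, where $E$ ranges
over the nonempty subsets of $(0,\infty)^N$, is exactly
\begin{equation}\label{eq:region}
\Big\{(\beta,\theta):\ 0\le\beta\le Q,\quad
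(\beta-\kappa)_+\le\theta\le\min\{d,\Theta(\beta)\}\Big\}.
\end{equation}
Every such pair is realized by a $\si$-compact set.
\end{theorem}

The function $\varphi_\ell$ has a concrete meaning. In direction $\ell$, place an interval
of length $r^{q_\ell}$ just after each of the $r^{-b}$ largest jumps of the noise. About
$r^{-\varphi_\ell(b,y)}$ balls of radius $r^y$ are needed to cover the image of these
intervals. As $y$ grows, one sees in turn a copy of the whole path, a finite set of points,
a family of almost straight arcs, and copies of the whole path again.

The lower bound in \eqref{eq:region} comes from the next theorem. When $d\ge Q$ it is an
identity, valid for every set, which takes the place of Kaufman's formula. Let
${\rm Gr}X(E)=\{(t,X(t)):t\in E\}$, and equip $\R^N\times\R^d$ with the metric
$\widetilde\rho((t,x),(t',x'))=\rho(t,t')+|x-x'|$.

\begin{theorem}\label{th:graph}
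With probability $1$, for all nonempty $E\subseteq(0,\infty)^N$,
$$
\dimh X(E)\le\dimg{\rm Gr}X(E)\le\dimh X(E)+\kappa .
$$
In particular, $\dimr\big(X^{-1}(F)\cap(0,\infty)^N\big)\le\dimh F+\kappa$ simultaneously
for all $F\subseteq\R^d$.
\end{theorem}

The variational formula \eqref{eq:Theta} has the following consequences.

\begin{corollary}\label{cor:explicit}
\begin{enumerate}[(a)]
\item $\Theta(\beta)>\beta$ for $0<\beta<Q$. Hence, almost surely, \eqref{eq:fixed} fails
for some set of each dimension $\beta\in(0,\min\{d,Q\})$.
\item Let $N=1$ and $H=H_1$. Almost surely, for every $e\in[0,1]$, the largest value of
$\dimh X(E)$ among sets $E\subseteq(0,\infty)$ with $\dimh E=e$ is
\begin{equation}\label{eq:N1}
\min\bigg\{d,\quad\frac{\a e}{\a H-1+e},\quad
\frac{1-e+\a(1-H)e}{H\big(1-e+\a(1-H)\big)}\bigg\}.
\end{equation}
The two fractions cross at $e=(\a H-1)/(\a-1)$, where both equal $1$.
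\item Let $N\ge2$. Almost surely, for every $\beta\le1-1/(\a H_1)$, equality holds in
\eqref{eq:holder} for some set $E$ with $\dimr E=\beta$.
\end{enumerate}
\end{corollary}

For example, take $N=1$, $d=2$, $\a=3/2$ and $H=4/5$. A nonrandom Borel set of dimension
$1/2$ has an image of dimension $5/8$, while the images of all sets of dimension $1/2$ fill
the range $[5/8,65/64]$ of dimensions.

The first fraction in \eqref{eq:N1} is the bound that Sobolev regularity alone provides, in
the manner of Kaufman \cite{K00}. A bound of the same form was obtained by Eceizabarrena
\cite{Ec} for the singular sets of Riemann's function. Part (b) shows that for linear
fractional stable motion this bound is sharp up to the value $1$, and that for $0<e<1$ it is
not sharp above $1$. The reason is that a large jump stretches the path only along a line.
Part (c) shows that the H\"older exponent of a sheet, which is invisible in
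\eqref{eq:fixed}, exactly governs the worst sets of small dimension.

We use the Poisson expansion of $X$ in place of the wavelet expansion of \cite{ARX}.
Section~2 shows that on every small box, $X$ is the sum of a bounded number of kernels
$z\,h(\cdot,s)$ and of a remainder whose variation has the typical size. Sections~3 and~4
prove the upper bound and its optimality. The extremal sets are built near large jumps, as
in the multifractal analyses of Jaffard \cite{Ja} and Balan\c ca \cite{Ba}. Section~5 proves
Theorem~\ref{th:graph}. There the missing modulus of continuity is replaced by a cell count
of Vitushkin's type (see \cite{YC}), combined with a broad--narrow alternative like that of
Bourgain and Guth \cite{BG}. A metric of the type $\widetilde\rho$ was used by Peres and
Sousi \cite{PS} to compute images of fixed sets under fractional Brownian motion with drift.
Section~6 completes the proofs, and three technical lemmas are left to the Appendix.

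We close this section with some notation. The orthant $(0,\infty)^N$ is a countable union
of boxes $\prod_\ell[a_\ell,2a_\ell]$. Dilating the coordinates multiplies $X$ by a constant
and changes only $\varsigma$. It therefore suffices to work on $T=[1,2]^N$. A \emph{scale}
is a number $r=2^{-n}$ with $n\ge0$. An \emph{$r$-interval} in direction $\ell$ is a closed
dyadic subinterval of $[1,2]$ with length in $(r^{q_\ell}/2,r^{q_\ell}]$. An
\emph{$r$-box} is a product of $r$-intervals. There are about $r^{-Q}$ of them, each of
$\rho$-diameter comparable to $r$. We write $\B(x,u)$ for a closed ball of $\R^d$, and
$\cov_r(A)$ for the least number of balls of radius $r$ that cover $A$. The letters $c$ and
$C$ denote positive finite constants, respectively deterministic and random, whose values
may change from line to line.

\section{Poisson expansion and local structure of LFSS}

Our statements depend only on the law of $X$ and are unaffected by a constant factor. By
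\cite[Section 3.12]{ST} we may thus assume that
\begin{equation}\label{eq:poisson}
X(t)=\int z\,h(t,s)\,(\cN-\nu)(ds,dz),
\end{equation}
where $\cN$ is a Poisson measure with intensity $\nu$. Its atoms $(s,z)$ have $s\in\R^N$ and
$z=\pm\xi e_i$, where $\xi>0$ and $e_1,\dots,e_d$ is the canonical basis. For each $i$ and
each sign, the intensity is $\frac12(1\pm\varsigma(s))\,\xi^{-1-\a}\,d\xi\,ds$. We use the
following facts.
\begin{itemize}
\item[(i)] Consider the atoms with $s\in A$, $z\in\R e_i$ and $\zeta\le|z|<2\zeta$. Their
number is Poisson with mean $c\,{\rm vol}(A)\zeta^{-\a}$. Given their positions, their signs
and all the other atoms, their moduli are independent, with densities bounded by $c/\zeta$.
\item[(ii)] The increment of $X_i$ over a rectangle with sides $a_1,\dots,a_N$ has scale
parameter $c\prod_\ell a_\ell^{H_\ell}$. For $t,t'\in T$, the scale parameter of
$X_i(t)-X_i(t')$ is comparable to $\rho(t,t')$. See \cite[Section 5]{ARX}.
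\item[(iii)] Uniformly in the skewness, a strictly $\a$-stable variable with scale parameter
$1$ has bounded moments of each order $p<\a$, and its density is at most $c(1+|x|)^{-2}$.
\end{itemize}

Fix $\ep\in(0,1)$ and exponents $p_\ell$ with $q_\ell<p_\ell<\min\{\a,q_\ell+\ep\}$. Let $F$
be continuous on $T$. For $J=[a,a']\subseteq[1,2]$, let $|F(J)|_\ell$ be the supremum of
$|F(t')-F(t)|$ over the points $t,t'\in T$ with $t_\ell=a$, $t'_\ell=a'$ and $t_m=t'_m$ for
$m\ne\ell$. For an interval $I\subseteq[1,2]$ put
$$
\osc_\ell(F,I)=\sup_{J\subseteq I}|F(J)|_\ell,\qquad
\|F\|_{\ell,I}=\sup\Big(\sum_j|F(J_j)|_\ell^{p_\ell}\Big)^{1/p_\ell},
$$
the last supremum being over the finite partitions of $I$ into intervals $J_j$. The diameter
of $F(\prod_\ell I_\ell)$ is at most $\sum_\ell\osc_\ell(F,I_\ell)$. By cutting $I$ each
time that $F$ has moved by $u/2$, we see that
\begin{equation}\label{eq:cut}
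I\text{ splits into at most }1+\big(2\|F\|_{\ell,I}/u\big)^{p_\ell}
\text{ intervals $J$ with }\osc_\ell(F,J)\le u .
\end{equation}
Each factor of $h(t,s)$ is nonnegative and nondecreasing in its time variable. So for
$F=z\,h(\cdot,s)$ the quantity $|F(J)|_\ell$ is additive in $J$. In this case
$\|F\|_{\ell,I}=|F(I)|_\ell$, and \eqref{eq:cut} holds with exponent $1$ in place of
$p_\ell$.

\begin{lemma}\label{lem:mom}
For every interval $I\subseteq[1,2]$,
$$
\E\|X\|_{\ell,I}\le c\,|I|^{H_\ell}\qquad\text{and}\qquad
\int_{\R^N}\|h(\cdot,s)\|_{\ell,I}^\a\,ds\le c\,|I|^{\a H_\ell}.
$$
\end{lemma}

\noindent{\bf Proof.} For $I=[a,a']$, the number $\|h(\cdot,s)\|_{\ell,I}$ is the increment
of $h(\cdot,s)$ over the rectangle whose $\ell$-th side is $I$ and whose other sides are
$[0,2]$. The second bound thus follows from (ii).

Next let $J\subseteq[1,2]$, and choose $p<\a$ larger than all the $p_m$. The field $X$
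vanishes on the coordinate hyperplanes. For dyadic $t_m\in[0,2]$, the interval $[0,t_m]$ is
a union of dyadic intervals, at most one of each length $2^{1-j_m}$, $j_m\ge0$. Hence
$|X(J)|_\ell$ is at most the sum, over $(j_m)_{m\ne\ell}$, of the largest increment of $X$
over a rectangle with $\ell$-th side $J$ and other sides dyadic of lengths $2^{1-j_m}$. By
(ii) and (iii), this maximum has $L^p$ norm at most
$c|J|^{H_\ell}\prod_{m\ne\ell}2^{j_m(1/p-H_m)}$. These bounds are summable, so
$\E|X(J)|_\ell^p\le c|J|^{pH_\ell}$.

Let $\mathcal D_j$ be the partition of $I$ into $2^j$ equal intervals. An interval with
endpoints in these partitions is a union of at most two members of each $\mathcal D_j$. By
Minkowski's inequality and continuity,
$$
\|X\|_{\ell,I}\le2\sum_{j\ge0}\Big(\sum_{J\in\mathcal D_j}|X(J)|_\ell^{p_\ell}\Big)^{1/p_\ell}.
$$
The expectation of the right side is at most $c|I|^{H_\ell}\sum_j2^{j(1/p_\ell-H_\ell)}$,
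and the series converges. \cqfd

By a \emph{seminorm of scale $\si$} we mean either $\|\cdot\|_{\ell,I}$, for a
$\si$-interval $I$ in direction $\ell$, or $\max_\ell\|\cdot\|_{\ell,I_\ell}$, for a
$\si$-box $\prod_\ell I_\ell$.

\begin{proposition}\label{prop:struct}
There is an integer $M=M(\ep)$ such that, almost surely, the following holds for all small
scales $r$. For every scale $\si\ge r$ and every seminorm $\|\cdot\|$ of scale $\si$, one
can write $X=P+W$ on $T$, where $P$ is the sum of $z\,h(\cdot,s)$ over at most $M$ atoms of
$\cN$ and $\|W\|\le\si r^{-2\ep}$.
\end{proposition}

\noindent{\bf Proof.} Put $a=\si r^{-\ep}$, and call an atom large if
$|z|\,\|h(\cdot,s)\|>a$. Let $P$ be the sum over the large atoms. By Lemma~\ref{lem:mom},
their number is Poisson with mean at most $c(\si/a)^\a=cr^{\a\ep}$. It exceeds $M$ with
probability at most $cr^{\a\ep M}$. The compensator of $P$ has seminorm at most
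$ca^{1-\a}\si^\a\le c\si$. The rest of $W$ is the compensated integral over the atoms that
are not large. By Lemmas~\ref{lem:mom} and~\ref{lem:tail}, its seminorm exceeds
$\frac12\si r^{-2\ep}$ with probability at most $2\exp(-cr^{-\ep})$. For a given $r$ there
are at most $cr^{-Q-1}$ seminorms to consider. Choose $M$ with $\a\ep M>Q+2$ and apply the
Borel--Cantelli lemma. \cqfd

The oscillation of $X$ on a $\si$-box can be much larger than $\si$. The next result shows
that this is not felt inside any one ball of radius $\si$.

\begin{proposition}\label{prop:local}
Let $\eta>0$. Almost surely, for all small scales $r$, all scales $\si\ge r$, all
$\si$-boxes $R$ and all $x\in\R^d$,
\begin{equation}\label{eq:local}
\sum_{B\subseteq R}\cov_r\big(X(B)\cap\B(x,\si)\big)\le(\si/r)^Q\,r^{-\eta},
\end{equation}
where the sum is over the $r$-boxes contained in $R$.
\end{proposition}

\noindent{\bf Proof.} Write $X=P+W$ for the seminorm of $R$, and put $L=\si r^{-1-2\ep}$.
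By \eqref{eq:cut}, we can refine the $r$-intervals of the $\ell$-th side of $R$ into at most
$cL^{p_\ell}$ intervals $J$ with $\osc_\ell(W,J)\le r$. This divides $R$ into cells $B'$.
The image under $W$ of a cell has diameter at most $Nr$, and $W(R)$ has diameter at most
$NLr$. Fix $t_0\in R$ and put $x'=x-W(t_0)$. Then for each cell,
$$
\cov_r\big(X(B')\cap\B(x,\si)\big)\le c\,\cov_r\big(P(B')\cap\B(x',(N+1)Lr)\big).
$$
Since $p_\ell>1$, Lemma~\ref{lem:cells} bounds the sum over all cells by
$cL^{\sum_\ell p_\ell}\le c(\si/r)^Qr^{-5N\ep}$. It remains to take $\ep<\eta/(5N)$. \cqfd

\section{The uniform upper bound}

\begin{proposition}\label{prop:upper}
Almost surely, $\dimh X(E)\le\Theta(\beta)$ for all $\beta\in[0,Q]$ and all $E\subseteq T$
with $\dimr E\le\beta$.
\end{proposition}

\noindent{\bf Proof.} We first sort the $r$-intervals by the size of the largest jump that
affects them. For an $r$-interval $I$ in direction $\ell$, let $V_I$ be the maximum of
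$|z|\,\|h(\cdot,s)\|_{\ell,I}$ over all atoms. Lemma~\ref{lem:mom} gives
$\P(V_I>u)\le c(r/u)^\a$. So for any real $m$, the expected number of $r$-intervals with
\begin{equation}\label{eq:type}
V_I>r^{1-(q_\ell-m)/\a}
\end{equation}
is at most $cr^{-m}$. Let $\mathcal M_\ell$ be a finite subset of $[0,q_\ell]$ that contains
both endpoints and has gaps at most $\ep$. Almost surely, for all small $r$ and all
$m\in\mathcal M_\ell\cup\{-2\ep\}$, at most $r^{-m-\ep}$ intervals satisfy \eqref{eq:type}.
In particular none does for $m=-2\ep$. The \emph{type} of $I$ is the least
$m\in\mathcal M_\ell$ for which \eqref{eq:type} holds, or $q_\ell$ if there is none. There
are at most $r^{-m-\ep}$ intervals of type $m$, and each satisfies
$V_I\le r^{1-(q_\ell-m)/\a-2\ep}$.

Let $y>0$. Apply Proposition~\ref{prop:struct} with $\si=r$, and apply \eqref{eq:cut} to $W$
and to each term of $P$. An interval $I$ of type $m$ then splits into at most
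\begin{equation}\label{eq:split}
c\big(1+V_I\,r^{-y}+r^{(1-2\ep-y)p_\ell}\big)\le c\,r^{-g_\ell(m,y)-(y+4)\ep}
\end{equation}
intervals $J$ with $\osc_\ell(X,J)\le r^y$. Also, since $\|X\|_{\ell,[1,2]}<\infty$, the
whole of $[1,2]$ splits into at most $Cr^{-(q_\ell+\ep)y}$ such intervals. We work on the
event where all this holds for every $\ep$ of the form $1/n$, $n\ge2$.

Consider a family of at most $r^{-\beta-\ep}$ $r$-boxes whose sides have given types
$m_1,\dots,m_N$. We cover its image by sets of diameter at most $Nr^y$ in two ways. The
first is to apply \eqref{eq:split} to each box. The second is to cover, in each direction,
all the intervals of type $m_\ell$, using either \eqref{eq:split} or the partition of
$[1,2]$, and then to take products. The better of the two coverings has at most
$Cr^{-S-(N+1)(y+5)\ep}$ members, where
$$
S=\min\Big\{\beta,\ \sum_\ell\min\{q_\ell y,m_\ell\}\Big\}+\sum_\ell g_\ell(m_\ell,y).
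$$
By Lemma~\ref{lem:phi}(b), there is a vector $b$ admissible in \eqref{eq:Theta}, not
depending on $y$, such that $S\le\sum_\ell\varphi_\ell(b_\ell,y)$.

Now let $\theta>\Theta(\beta)$. The admissible vectors form a compact set, and
$\varphi_\ell$ is continuous. Hence there are $c_0>0$ and a finite set
$\mathcal Y\subset(0,\infty)$ such that each admissible $b$ satisfies
$\sum_\ell\varphi_\ell(b_\ell,y)\le\theta y-c_0$ for some $y\in\mathcal Y$. Take $\ep$ with
$(N+1)(y+5)\ep\le c_0/2$ on $\mathcal Y$. There are finitely many types. So the image of any
family of at most $r^{-\beta-\ep}$ $r$-boxes has a covering by sets of diameter at most
$Nr^{\min\mathcal Y}$, the sum of whose diameters to the power $\theta$ is at most
$Cr^{c_0/2}$.

If $\dimr E\le\beta$, then for any $r_0$ the set $E$ can be covered by boxes of scales
$r\le r_0$, with at most $r^{-\beta-\ep}$ boxes of each scale. Summing over $r$ and letting
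$r_0\to0$ gives $\dimh X(E)\le\theta$. \cqfd

\section{Optimality of the upper bound}

\begin{proposition}\label{prop:attain}
Let $0<\beta<Q$ and $0<\theta<\min\{d,\Theta(\beta)\}$. Almost surely there is a compact set
$E\subseteq T$ with $\dimr E\le\beta$ and $\dimh X(E)\ge\theta$.
\end{proposition}

The set $E$ will be a product of random Cantor sets. We begin by choosing its parameters.
Fix $\theta'$ with $\theta<\theta'<\min\{d,\Theta(\beta)\}$. There is an admissible vector
$b$ with $\sum_\ell\varphi_\ell(b_\ell,y)\ge\theta'y$ for all $y$, and with
$0<b_\ell<q_\ell$ for all $\ell$. To obtain the strict inequalities, replace a nearly
optimal $b$ by $(1-\tau)b+\tau\beta Q^{-1}(q_1,\dots,q_N)$ with $\tau$ small, and use
Lemma~\ref{lem:phi}(a).

Put $D_\ell=(q_\ell-b_\ell)/\a$. Let $\Lambda$ consist of the $\min\{N,d\}$ directions with
the largest $D_\ell$, and assign to them distinct coordinates $i(\ell)\in\{1,\dots,d\}$.
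Define
$$
\varphi^*_\ell(y)=\varphi_\ell(b_\ell,y)\quad(\ell\in\Lambda),\qquad
\varphi^*_\ell(y)=\min\{q_\ell y,b_\ell\}+q_\ell(y-1)_+\quad(\ell\notin\Lambda).
$$
Then
\begin{equation}\label{eq:star}
\sum_\ell\varphi_\ell^*(y)\ge\theta'y\qquad\text{for all }y>0 .
\end{equation}
This needs checking only when $d<N$. Let $y_0=1-\min_{\ell\in\Lambda}D_\ell$. For $y\le y_0$
we have $\varphi_\ell^*(y)=\varphi_\ell(b_\ell,y)$ for all $\ell$. For $y\ge y_0$ the left
side of \eqref{eq:star} has slope at least $d>\theta'$.

Write $\cN=\cN'+\cN''$, with independent Poisson measures of intensity $\nu/2$, and
correspondingly $X=X'+X''$. Let $r_n=2^{-n!}$ and let $n_0$ be a large integer. We describe
the construction in one direction $\ell$ and drop $\ell$ from $q$, $b$, $\ga$ and $D$. Put
$$
\delta_n=r_n^q,\qquad\zeta_n=\big(r_n^b/\log^2(1/r_n)\big)^{1/\a},\qquad\text{so that}\qquad
\zeta_n\delta_n^\ga=r_n^{1-D}\log^{-2/\a}(1/r_n).
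$$
Stage $n_0$ consists of the interval $[1,1+\delta_{n_0}]$. For $n>n_0$, divide each interval
of stage $n-1$ into $\lfloor\delta_{n-1}/r_n^b\rfloor$ equal \emph{cells}. Their length lies
in $[r_n^b,2r_n^b]$. Each cell receives one interval of stage $n$, of length $\delta_n$, as
follows.
\begin{itemize}
\item If $\ell\notin\Lambda$, take the leftmost such interval.
\item If $\ell\in\Lambda$, consider the atoms of $\cN'$ with $z\in\R e_{i(\ell)}$,
$\zeta_n\le|z|<2\zeta_n$, $s_m\in[0,1/2]$ for $m\ne\ell$, and $s_\ell$ in the middle third
of the cell. Select the one with the least $s_\ell$, and take the interval
$[s_\ell+\delta_n,s_\ell+2\delta_n]$.
\end{itemize}
Since $b<q$, we may assume that $9\delta_n\le r_n^b$. Different stages use disjoint ranges of
$|z|$. There are at most $r_n^{-b}$ cells at stage $n$, and by (i) each one lacks a suitable
atom with conditional probability at most $\exp(-c\log^2(1/r_n))$. So the construction
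succeeds at all stages with a probability that tends to $1$ as $n_0\to\infty$.

On this event, let $E_\ell$ be the limit set, and let $\mu_\ell$ be the probability measure
on $E_\ell$ that gives equal mass to the intervals of each stage. Put $E=\prod_\ell E_\ell$
and $\mu=\bigotimes_\ell\mu_\ell$. For each $n>n_0$, the set $E$ is covered by
$r_n^{-\beta}$ sets of $\rho$-diameter $Nr_n$. Hence $\dimr E\le\beta$.

For $\ell\in\Lambda$ and $a,a'\in E_\ell$, let $(s,z)$ be the atom attached to the interval
of stage $n$ that contains $a$, and set
$$
v_{\ell,n}(a,a')=\zeta_n\big|(a'-s_\ell)_+^\ga-(a-s_\ell)^\ga\big|.
$$
For $\ell\notin\Lambda$ set $v_{\ell,n}=0$. Every small $\si>0$ can be written uniquely as
$\si=r_n^y$ with $n^{-1/2}\le y<(n+1)^{1/2}$. With this $n$, define
$$
\omega_\ell(\si)=\sup_{a\in E_\ell}\int_{|a'-a|\le\si^q}
\min\Big\{1,\frac{\si}{v_{\ell,n}(a,a')}\Big\}\,\mu_\ell(da').
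$$

\begin{lemma}\label{lem:omega}
As $\si\to0$, one has $\omega_\ell(\si)\le\si^{-o(1)}r_n^{\varphi_\ell^*(y)}$, where the
$o(1)$ is deterministic.
\end{lemma}

\noindent{\bf Proof.} Write $r=r_n$, $\delta=\delta_n$ and $\zeta=\zeta_n$. Since
$r_{n-1}=r^{1/n}\ge\si^{1/\sqrt n}$, both $1/\delta_{n-1}$ and $\log(1/r)$ are
$\si^{-o(1)}$. So the mass $\pi$ of an interval of stage $n$ is at most $r^b\si^{-o(1)}$.
Counting the cells of stages $n$ and $n+1$, we find for any interval $J$ that
\begin{equation}\label{eq:mass}
\mu_\ell(J)\le c\pi\big(1+|J|/r^b\big),\qquad\text{and}\qquad
\mu_\ell(J)\le c\pi|J|/\delta\quad\text{if }|J|\ge r_{n+1}^b .
\end{equation}
The last condition holds for $|J|\ge\min\{\si^q,\si\delta\}$ when $n$ is large. Taking
$|J|=2\si^q$ gives the two bounds
$$
\omega_\ell(\si)\le\si^{-o(1)}r^{\min\{qy,b\}},\qquad
\omega_\ell(\si)\le\si^{-o(1)}r^{b+q(y-1)} .
$$
They prove the lemma when $\ell\notin\Lambda$ or $y\le1-D$.

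Suppose that $\ell\in\Lambda$ and $y>1-D$. Then $\si^q\le r^b$ by Lemma~\ref{lem:phi}(a), so
only a bounded number of intervals of stage $n$ contribute. If $a'$ lies in a different one
from $a$, then $a'<s_\ell$ or $a'\ge s_\ell+3\delta$. In both cases
$v_{\ell,n}(a,a')\ge c\zeta\delta^\ga$, so these points contribute at most
$c\pi\si/(\zeta\delta^\ga)$. If $a'$ lies in the same interval as $a$, then
$v_{\ell,n}(a,a')\ge c\zeta\delta^{\ga-1}|a-a'|$. We decompose dyadically in $|a-a'|$,
starting from the length $\si\delta/(\zeta\delta^\ga)\ge\si\delta$, and use the second bound
in \eqref{eq:mass}. These points contribute at most $c\pi\si\log(1/\si)/(\zeta\delta^\ga)$.
Hence $\omega_\ell(\si)\le\si^{-o(1)}r^{b+y-1+D}$, which is the remaining bound. \cqfd

\noindent{\bf Proof of Proposition~\ref{prop:attain}.} Let $\cG$ be generated by the
positions and signs of the atoms of $\cN'$ with $z\in\R e_{i(\ell)}$ and
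$\zeta_n\le|z|<2\zeta_n$, separately for each $\ell\in\Lambda$ and $n>n_0$. The construction
is $\cG$-measurable. Given $\cG$, the coordinates of $X$ remain independent, and $X''$ keeps
its law.

Fix $t,t'\in E$ and write $\rho=\rho(t,t')$. By (ii) and (iii) applied to $X''$, each
coordinate of $X(t')-X(t)$ has a conditional density bounded by $c/\rho$. Now let
$\ell\in\Lambda$ and $n>n_0$, and let $(s,z)$ be the atom of stage $n$ attached to $t_\ell$.
The coordinate $i(\ell)$ contains the independent summand $\pm|z|\,(h(t',s)-h(t,s))$. By
(i), its density is also bounded by $c/(\zeta_n|h(t',s)-h(t,s)|)$. The factors of
$h(\cdot,s)$ with index $m\ne\ell$ are Lipschitz and bounded below on $T$. Therefore
$$
v_{\ell,n}(t_\ell,t'_\ell)\le c\,\zeta_n|h(t',s)-h(t,s)|+c\rho ,
$$
and this density is at most $c/(\rho+v_{\ell,n}(t_\ell,t'_\ell))$.

Let $u>0$, and let $\si=2^ju$, where $j\ge0$ is the least integer with $\rho\le2^ju$. The
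preceding bounds give, for any $n>n_0$,
$$
\P\big(|X(t')-X(t)|\le u\,\big|\,\cG\big)\le c\,2^{-jd}\prod_\ell
\min\Big\{1,\frac{\si}{v_{\ell,n}(t_\ell,t'_\ell)}\Big\}.
$$
We integrate in $t'$, taking for each small $\si$ the value of $n$ used in $\omega_\ell(\si)$
and bounding the product by $1$ for the other $\si$. By Lemma~\ref{lem:omega} and
\eqref{eq:star}, for any $\theta''\in(\theta,\theta')$,
$$
\int\P\big(|X(t')-X(t)|\le u\,\big|\,\cG\big)\,\mu(dt')
\le c\sum_{j\ge0}2^{-jd}(2^ju)^{\theta''}\le c\,u^{\theta''}.
$$
Thus $\iint|X(t)-X(t')|^{-\theta}\mu(dt)\mu(dt')$ has finite conditional expectation. By
Frostman's theorem \cite{Fa}, $\dimh X(E)\ge\theta$ almost surely on the event that the
construction succeeds. Letting $n_0\to\infty$ ends the proof. \cqfd

\section{The uniform lower bound}

Theorem~\ref{th:graph} rests on the following bound for the number of visits to a ball.

\begin{proposition}\label{prop:mult}
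Let $\eta>0$. Almost surely, for all small scales $r$ and all $x\in\R^d$, at most
$r^{-\kappa-\eta}$ $r$-boxes $B$ satisfy $X(B)\cap\B(x,r)\ne\emptyset$.
\end{proposition}

We first deduce the theorem from it.

\medskip
\noindent{\bf Proof of Theorem~\ref{th:graph}.} The two projections of the graph are
Lipschitz for $\widetilde\rho$. This gives the first inequality, and also
$\dimr E\le\dimg{\rm Gr}X(E)$. Let $E\subseteq T$, and cover $X(E)$ by balls $\B(x_j,r_j)$
whose radii are small scales. By Proposition~\ref{prop:mult}, the part of the graph with
values in the $j$-th ball is covered by at most $r_j^{-\kappa-\eta}$ sets of
$\widetilde\rho$-diameter at most $cr_j$. Hence
$\dimg{\rm Gr}X(E)\le\dimh X(E)+\kappa+\eta$. Let $\eta\to0$ along a sequence. The last
assertion is the case $E=X^{-1}(F)\cap(0,\infty)^N$. \cqfd

To prove Proposition~\ref{prop:mult}, fix large integers $K$ and $k\ge K(2d+Q+1)$. Constants
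may now depend on them. Let $\la$ be a small scale, and put
$$
r=\la^K,\qquad A=r^{-\kappa}\la^{-2d-4}.
$$
Let $\Omega_r$ be the event that \eqref{eq:local} holds at this $r$, for all $\si$, $R$ and
$x$, with $\eta=1/K$. Given $x\in\R^d$, we say that an $r$-box $B$ is \emph{hit} if $X(B)$
meets $\B(x,2dr)$.

\begin{lemma}\label{lem:broad}
Fix $x\in\R^d$, a scale $\si\in\{1,\la,\dots,\la^{K-1}\}$, a $\si$-box $R$ and a direction
$\ell$. Let $J_1,\dots,J_k$ be pairwise disjoint $\la\si$-intervals in the $\ell$-th side of
$R$. Let $\mathcal B_j$ be the family of $r$-boxes in $R$ whose $\ell$-th side lies in
$J_j$, and let $S_j$ be the number of hit boxes in $\mathcal B_j$. Then
$$
\P\big(\Omega_r\cap\{\min_jS_j\ge A\}\big)\le c\,\la^{3k}.
$$
\end{lemma}

\noindent{\bf Proof.} Number the intervals from left to right, and let $\delta$ be their
common length. They are closed and dyadic, so consecutive ones are at distance at least
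$\delta$. Let $a_j$ be the left endpoint of $J_j$, and put $\zeta=\la\delta^{1/\a}$. For
$j\le k$ and $i\le d$, consider the atoms with
$$
z\in\R e_i,\qquad\zeta\le|z|<2\zeta,\qquad s_\ell\in[a_j-\delta,a_j-\delta/2],\qquad
s_m\in[0,1/2]\quad(m\ne\ell).
$$
By (i), the event $\Omega'$ that these $dk$ sets of atoms are all nonempty has probability
at least $1-dk\exp(-c\la^{-\a})$. On $\Omega'$, select in each set the atom
$(s^{j,i},z^{j,i})$ with the least $s_\ell$. Let $\cG$ contain all the information on $\cN$
except the moduli of the selected atoms. Put
$$
Y(t)=\sum_{j,i}z^{j,i}h(t,s^{j,i}),\qquad F=X-Y.
$$
Then $F$ is $\cG$-measurable.

Let $t\in B\in\mathcal B_j$. The terms of $Y(t)$ with first index larger than $j$ vanish.
The others have $\delta/2\le t_\ell-s_\ell\le2\si^{q_\ell}$. So
$|Y(t)|\le c\zeta\si^{q_\ell\ga_\ell}\le c\si$. Moreover, the derivative of $Y$ in direction
$\ell$ is at most $c\zeta\delta^{\ga_\ell-1}\le c\delta^{H_\ell-1}$, and its other partial
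derivatives are at most $c\si$. As $\delta\ge r^{q_\ell}/2$, we conclude that
\begin{equation}\label{eq:Y}
\sup_B|Y|\le c_1\si,\qquad{\rm diam}\,Y(B)\le c_1r .
\end{equation}
Fix a point $t_B$ in each box $B$, and put
$w(B)=\cov_r\big(F(B)\cap\B(x,(c_1+2d)\si)\big)$. By \eqref{eq:Y}, if $B$ is hit then
$Y(t_B)$ belongs to a $\cG$-measurable set of volume at most $cr^dw(B)$.

For $B\in\mathcal B_j$, the vector $Y(t_B)$ involves only the moduli with first index at
most $j$. We have $h(t_B,s^{j,i})\ge c\delta^{\ga_\ell}$ and
$\zeta\delta^{\ga_\ell}\ge c\la^2\si$. So, given $\cG$ and the moduli with first index less
than $j$, fact (i) shows that $Y(t_B)$ has a density bounded by $c(\la^2\si)^{-d}$. Take one
box in each $\mathcal B_j$, integrate out the moduli in the order $j=k,k-1,\dots,1$, and sum
over the boxes. On $\Omega'$ this yields
\begin{equation}\label{eq:prodS}
\E\Big[\prod_{j=1}^kS_j\,\Big|\,\cG\Big]\le
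c\,\Big(\frac{r^d}{\la^{2d}\si^d}\,\Sigma\Big)^k,\qquad\text{where}\quad
\Sigma=\sum_{j=1}^k\sum_{B\in\mathcal B_j}w(B).
\end{equation}

Using \eqref{eq:Y} again, $w(B)\le c\,\cov_r(X(B)\cap\B(x,c\si))$. Hence
$\Omega_r\cap\Omega'$ is contained in the $\cG$-measurable event
$\Omega'\cap\{\Sigma\le c(\si/r)^Q\la^{-1}\}$. Since $(\si/r)^{Q-d}\le r^{-\kappa}$, on this
event the right side of \eqref{eq:prodS} is at most
$c(r^{-\kappa}\la^{-2d-1})^k=cA^k\la^{3k}$. Markov's inequality completes the proof. \cqfd

\noindent{\bf Proof of Proposition~\ref{prop:mult}.} Restrict $x$ to the points of $r\Z^d$
with $|x|\le1/r$. Since $q_\ell<2$, there are at most $cr^{-2d-Q}\la^{-2k}$ choices of the
data in Lemma~\ref{lem:broad}. The corresponding probabilities add up to at most
$cr^{-2d-Q}\la^k\le cr$. By the Borel--Cantelli lemma and Proposition~\ref{prop:local},
almost surely, for all small $\la$, no choice of the data has $\min_jS_j\ge A$.

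Fix such $\la$ and $x$, and let $n(\si)$ be the largest number of hit boxes in a $\si$-box.
Consider a $\si$-box $R$ with $\si\in\{1,\la,\dots,\la^{K-1}\}$. Call a $\la\si$-interval in
its $\ell$-th side \emph{heavy} if it contains the $\ell$-th sides of at least $A$ hit boxes
of $R$. Each side has fewer than $2k$ heavy intervals, since otherwise $k$ of them would be
pairwise disjoint. The intervals that are not heavy account for at most $c\la^{-2}A$ hit
boxes. The other hit boxes lie in at most $(2k)^N$ boxes of scale $\la\si$. Thus
$$
n(\si)\le c\la^{-2}A+(2k)^N\,n(\la\si).
$$
Since $n(r)\le1$, iterating $K$ times gives
$n(1)\le c\la^{-2}A=cr^{-\kappa-(2d+6)/K}$.

As $X(T)$ is bounded, for small $r$ every ball of radius $r$ that meets $X(T)$ is contained
in one of our balls $\B(x,2dr)$. Every scale is within a factor $2^K$ of a scale of the form
$\la^K$. So the proposition follows on taking $K>(2d+6)/\eta$. \cqfd

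\section{Proofs of Theorem~\ref{th:main} and Corollary~\ref{cor:explicit}}

When $d\ge Q$, nonrandom sets attain the lower bound in \eqref{eq:region}. When $d<Q$ we
use inverse images.

\begin{lemma}\label{lem:inverse}
Suppose that $d<Q$, $0\le a<d$ and $0<\tau<a+Q-d$. Almost surely there is a compact set
$E\subseteq T$ with $\dimh X(E)\le a$ and $\dimr E\ge\tau$.
\end{lemma}

\noindent{\bf Proof.} Choose a compact set $F\subset\R^d$ of dimension $a$ that carries a
probability measure $m$ with $m(\B(x,u))\le cu^a$ for all $x$ and $u$. For $x\in\R^d$ and
$0<u\le1$, define a measure on $T$ by
$$
\mu_{x,u}(dt)=u^{-d}\,m\big(\B(X(t)-x,u)\big)\,dt .
$$
Write $I(\mu)=\iint\rho(t,t')^{-\tau}\mu(dt)\mu(dt')$. By Fubini's theorem,
$\int\mu_{x,u}(T)\,dx$ is a positive constant, and
$$
\E\int I(\mu_{x,u})\,dx\le c\int_T\!\int_T\!\iint
\frac{\P\big(|X(t)-X(t')-v+v'|\le2u\big)}{u^d\,\rho(t,t')^{\tau}}\,m(dv)\,m(dv')\,dt\,dt'.
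$$
With $\rho=\rho(t,t')$, facts (ii) and (iii) bound the density of $X(t)-X(t')$ at $x$ by
$c\rho^{-d}\prod_i(1+|x_i|/\rho)^{-2}$. Summing over cubes of side $\rho$, we see that any
translate of this function has $m$-integral at most $c\rho^{a-d}$. So the last display is at
most $c\iint\rho^{a-d-\tau}dt\,dt'$. This is finite, because $\tau+d-a<Q$, and it does not
depend on $u$.

By Fatou's lemma there is almost surely a sequence $u_n\to0$ along which
$\int I(\mu_{x,u_n})\,dx$ is bounded. The measures $\mu_{x,u}$ vanish for $x$ outside a
bounded set. So $\int\mu_{x,u_n}(T)^2dx$ is bounded below, by the Cauchy--Schwarz
inequality. Hence there are bounded points $x_n$ such that the normalized measures
$\mu_{x_n,u_n}/\mu_{x_n,u_n}(T)$ have bounded energy $I$. Along a subsequence, $x_n\to x$
and these measures converge weakly. The limit has finite energy and is supported by
$E=\{t\in T:X(t)\in F+x\}$. Thus $\dimr E\ge\tau$. \cqfd

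\noindent{\bf Proof of Theorem~\ref{th:main}.} Proposition~\ref{prop:upper} and
Theorem~\ref{th:graph} show that every pair belongs to the set \eqref{eq:region}.

For the converse we use a theorem of Howroyd \cite{Ho}: a compact metric space of Hausdorff
dimension larger than $\tau$ contains a compact set of dimension $\tau$. So a $\si$-compact
set contains $\si$-compact sets of every smaller dimension. For each rational
$\beta'\in(0,Q)$, let $C_{\beta'}\subseteq T$ be a product of self-similar Cantor sets of
dimension $\beta'/Q$. Then $\dimr C_{\beta'}=\beta'$. We work on the event where
\eqref{eq:fixed} holds for all these sets, and where Proposition~\ref{prop:attain} and
Lemma~\ref{lem:inverse} hold for all rational values of their parameters.

Let $(\beta,\theta)$ belong to \eqref{eq:region}. If $\beta=0$ then $\theta=0$, and a point
will do. Suppose that $\beta>0$. By Lemma~\ref{lem:phi}(a), $\Theta$ is nondecreasing and
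left-continuous. A countable union of sets from Proposition~\ref{prop:attain} therefore
gives a $\si$-compact set $E^+$ with
$$
\dimr E^+\le\beta,\qquad\dimh X(E^+)\ge\min\{d,\Theta(\beta)\}.
$$
There is also a $\si$-compact set $E^-$ with
$$
\dimr E^-=\beta,\qquad\dimh X(E^-)\le(\beta-\kappa)_+ .
$$
If $d\ge Q$, take the union of the sets $C_{\beta'}$ with $\beta'<\beta$. If $d<Q$, the
union of the sets of Lemma~\ref{lem:inverse} with $a\le(\beta-\kappa)_+$ has
$\rho$-dimension at least $\beta$, and we take a suitable subset of it.

Finally, choose a $\si$-compact set $F\subseteq X(E^+)$ with $\dimh F=\theta$. Then
$E=E^-\cup(E^+\cap X^{-1}(F))$ satisfies $\dimr E=\beta$ and $\dimh X(E)=\theta$. \cqfd

\noindent{\bf Proof of Corollary~\ref{cor:explicit}.} Let $0\le b\le q_\ell$,
$D=(q_\ell-b)/\a$ and $L=D/(q_\ell-1)$. The function $\varphi_\ell(b,\cdot)$ has the
successive slopes $q_\ell$, $0$, $1$, $q_\ell$, with corners at $b/q_\ell$, $1-D$ and $1+L$.
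Hence
\begin{equation}\label{eq:corner}
\inf_{y>0}\frac{\varphi_\ell(b,y)}{y}=
\min\Big\{\frac{b}{1-D},\ \frac{b+q_\ell L}{1+L}\Big\}.
\end{equation}
This exceeds $b$ when $0<b<q_\ell$. Taking $b_\ell=\beta q_\ell/Q$ proves (a). For $N=1$,
substituting $b=e/H$ in \eqref{eq:corner} gives (b).

For (c), put $y_1=1-q_1/\a$ and let $\beta\le y_1$. Take $b_2=\beta$ and $b_\ell=0$ for
$\ell\ne2$. Then
$$
\sum_\ell\varphi_\ell(b_\ell,y)\ge\min\{q_2y,\beta\}+(y-y_1)_+\ge\beta y/y_1
\qquad\text{for all }y>0 .
$$
So $\Theta(\beta)\ge\beta/y_1$. Since $\beta/y_1\le1\le d$, Theorem~\ref{th:main} provides a
set with $\dimr E=\beta$ and $\dimh X(E)=\beta/y_1$, which is equality in
\eqref{eq:holder}. \cqfd

\appendix
\section{Technical lemmas}

\begin{lemma}\label{lem:phi}
\begin{enumerate}[(a)]
\item If $y\ge1-(q_\ell-b)/\a$, then $q_\ell y\ge b$. The function $\varphi_\ell(b,y)$ is
nondecreasing in $b$, and $\varphi_\ell(\tau b,y)\ge\tau\varphi_\ell(b,y)$ for
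$0\le\tau\le1$. Consequently $\Theta$ is nondecreasing and
$\Theta(\tau\beta)\ge\tau\Theta(\beta)$. Also $\Theta(0)=0$.
\item Given $\beta\in[0,Q]$ and $m_\ell\in[0,q_\ell]$, there are $b_\ell\in[0,q_\ell]$ with
sum $\beta$ such that, for all $y>0$,
$$
\min\Big\{\beta,\ \sum_\ell\min\{q_\ell y,m_\ell\}\Big\}+\sum_\ell g_\ell(m_\ell,y)
\le\sum_\ell\varphi_\ell(b_\ell,y).
$$
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} (a) The first claim follows from $q_\ell<\a$. Hence, wherever
$g_\ell>0$, the term $\min\{q_\ell y,b\}$ equals $b$. It then increases in $b$ at rate $1$,
while $g_\ell$ decreases at rate at most $1/\a$. This gives monotonicity. The inequality for
$\tau b$ holds because $g_\ell$ is nonnegative and nonincreasing in $b$. Finally,
$\varphi_\ell(0,y)=0$ for $y\le1-q_\ell/\a$.

(b) If $\sum_\ell m_\ell\le\beta$, choose $b_\ell\ge m_\ell$ and use (a). Otherwise take
$b_\ell=\min\{q_\ell y_*,m_\ell\}$, with $y_*\ge0$ chosen so that the sum is $\beta$. Then
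$\sum_\ell\min\{q_\ell y,b_\ell\}$ equals the first term on the left, and
$g_\ell(b_\ell,y)\ge g_\ell(m_\ell,y)$. \cqfd

The next lemma is a form of the Hoffmann-J{\o}rgensen inequality.

\begin{lemma}\label{lem:tail}
Let $\|\cdot\|$ be one of the seminorms of Section~2, and let $a>0$. Let $W_0$ be the part
of \eqref{eq:poisson} that comes from the set $\{(s,z):|z|\,\|h(\cdot,s)\|\le a\}$. Then for
every integer $n\ge1$,
$$
\P\big(\|W_0\|>n(2\,\E\|X\|+a)\big)\le2^{-n}.
$$
\end{lemma}

\noindent{\bf Proof.} The seminorm is the supremum of countably many functionals, each a
finite linear combination of point evaluations. By monotone convergence it suffices to treat
finitely many of them. Give the atoms independent uniform times in $[0,1]$. Then $W_0$ is
the value at time $1$ of a finite-dimensional L\'evy martingale whose jumps have seminorm at
most $a$. Since $X-W_0$ is centered and independent of $W_0$, we have $\E\|W_0\|\le\E\|X\|$.
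By Doob's inequality, the seminorm of the martingale exceeds $2\,\E\|X\|$ before time $1$
with probability at most $1/2$. When it first does so, the overshoot is at most $a$. Now
apply the strong Markov property $n$ times. \cqfd

For the last lemma we use two known results. The ordered field of real numbers with the
exponential function is o-minimal \cite{Wi}. In an o-minimal structure on $\R$, the members
of a definable family of sets have a uniformly bounded number of connected components
\cite[Chapter 3]{vdD}.

\begin{lemma}\label{lem:cells}
Let $P=\sum_{j=1}^Mz^jh(\cdot,s^j)$, with arbitrary $z^j\in\R^d$ and $s^j\in\R^N$. Let
$R\subseteq T$ be a rectangle, divided into cells $B'$ by cutting its $\ell$-th side into
$n_\ell$ intervals. Then for all $x\in\R^d$, $r>0$ and $L\ge1$,
$$
\sum_{B'}\cov_r\big(P(B')\cap\B(x,Lr)\big)\le c\prod_{\ell=1}^N(n_\ell+L),
$$
where $c$ depends only on $M$, $N$, $d$ and the exponents $\ga_\ell$.
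\end{lemma}

\noindent{\bf Proof.} Cover $\B(x,Lr)$ by a grid of cubes of side $r$, with at most $cL$
divisions in each coordinate. Together with the cells $B'$, this defines a grid of closed
boxes in $\R^{N+d}$. It suffices to count the boxes that meet the graph $\Gamma$ of $P$ over
$R$.

Given such a box, take a face $\Phi$ of least dimension that meets $\Gamma$, the box itself
counting as a face. Let $\Pi$ be the affine hull of $\Phi$. The graph avoids the relative
boundary of $\Phi$. So the relative interior of $\Phi$ contains a whole connected component
of $\Gamma\cap\Pi$. Each face belongs to at most $2^{N+d}$ boxes. As the parameters $z^j$,
$s^j$, $R$ and $\Pi$ vary, the sets $\Gamma\cap\Pi$ form a family definable from the
exponential function. They therefore have at most $c$ components. It follows that the number
of boxes is at most $c$ times the number of flats $\Pi$ that meet $\Gamma$.

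Such a flat is obtained by fixing, at grid values, the time coordinates in a set $U$ and $j$
of the space coordinates. The map $P$ is piecewise smooth. So if $j>N-|U|$, the values of
these $j$ coordinates of $P$ on the corresponding slice of $R$ form a null set in $\R^j$.
After a generic translation of the grid of cubes, only flats with $j\le N-|U|$ meet
$\Gamma$. Their number is at most
$$
c\sum_UL^{N-|U|}\prod_{\ell\in U}n_\ell=c\prod_\ell(n_\ell+L).
$$
This proves the lemma. \cqfd

\end{document}
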